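\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{ques}[teo]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\img}{\mathrm{Im}\,}
\newcommand{\rH}{\overline{H}^1}
\newcommand{\pgen}[1]{\langle #1 \rangle}

\begin{document}

\begin{center}
\Large FC-centres, malnormal subgroups and the maximum principle.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{.5cm}
\centerline{\textsc{Abstract}}

\begin{center}
\parbox{10cm}{\small
Short proofs are given of the two main theorems of Gournay's \emph{Mixing, malnormal subgroups and cohomology in degree one}. The theorem on FC-centres follows from the fact that a harmonic map into a sphere of a Hilbert space is constant. For the trichotomy on subgroups, the point is that a limit of coboundaries in $\ell^p$ is an actual coboundary in $c_0$, once the subgroup grows fast enough. This reduces the statement on reduced cohomology to its elementary unreduced counterpart.}
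\end{center}

\section{Introduction}

A representation with non-trivial cohomology in degree one puts constraints on the centre and the subgroups of a group. Gournay \cite{Go} proved two theorems to this effect. This note gives short proofs of both, as well as of the accompanying corollary on $\ell^p$-cohomology.

Throughout, $G$ is a finitely generated group and $\mu$ is a symmetric probability measure whose support $S$ is finite and generates $G$. A cocycle of a linear representation $\pi$ is a map $b$ with $b(gh)=b(g)+\pi(g)b(h)$. Dividing the cocycles by the coboundaries $g\mapsto \pi(g)\xi-\xi$ gives $H^1(G,\pi)$. On a Banach space, dividing by the pointwise limits of coboundaries gives $\rH(G,\pi)$. A cocycle is harmonic if $\sum_s\mu(s)b(s)=0$. Write $\ker b=b^{-1}(0)$, and $\img b$ for the closed span of $b(G)$. The other terms are defined in \S\ref{ssdef}.

The first theorem concerns the centre $Z(G)$ and the FC-centre $Z^{FC}(G)$.

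\begin{teo}\label{tcen}
Let $\pi$ be a unitary representation of $G$ and $b$ a harmonic cocycle. Then $Z^{FC}(G)\subset\ker\pi_{|\img b}$. Moreover:
\begin{enumerate}
\item if $\pi$ is weakly mixing, then $Z^{FC}(G)\subset\ker b$;
\item if $\pi$ is ergodic, then $Z(G)\subset\ker b$;
\item if $\pi_{|H}$ is ergodic for some $H<Z^{FC}(G)$, then $\rH(G,\pi)=0$.
\end{enumerate}
\end{teo}

This contains the four points of \cite[Theorem 1.1]{Go}, without the Liouville hypothesis made there in points 2 and 4. The proof in \cite{Go} uses transport plans, means on weakly almost periodic functions and random walks stopped on syndetic sets. Brieussel \& Zheng \cite[\S3.2]{BZ} prove a variant for torsion elements by coupling. The statement above can also be obtained by combining two results on irreducible affine actions: Bekka \cite{Bek} shows that a harmonic cocycle defines such an action on $\img b$, and Bekka, Pillon \& Valette \cite[Proposition 4.7]{BPV} show that the FC-centre then acts by translations. Here the theorem comes from a single application of the maximum principle.

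The second theorem is \cite[Theorem 1.2]{Go}.

\begin{teo}\label{tmaln}
Let $H$ be a subgroup of $G$.
\begin{enumerate}
\item Let $\pi$ be a linear representation of $G$ with finite stabilisers, and suppose $H^1(H,\pi_{|H})=0$. Then $H$ lies in an almost-malnormal strict subgroup of $G$, or $H^1(G,\pi)=0$.
\item Let $1<p<\infty$ and $0<q<p$, and let $\pi$ be a unitary representation of $G$ with finitarily coefficients in $\ell^q$. Suppose $H$ is finitely generated, and that $\rH(H,\ell^pH)=0$ or $Z^{FC}_G(H)$ is infinite. Then $H$ lies in an almost-malnormal strict subgroup of $G$, or the growth of $H$ is bounded by a polynomial of degree $d<p$, or $\rH(G,\pi)=0$.
\end{enumerate}
\end{teo}

For exponents $p\leq1$, see Remark \ref{rsmall}. The same proof gives \cite[Corollary 1.3]{Go}:

\begin{cor}\label{ctrico}
Let $1<p<\infty$, suppose $\rH(G,\ell^pG)\neq0$, and let $H<G$ be finitely generated. Then one of the following holds:
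\begin{itemize}
\item $\rH(H,\ell^pH)\neq0$ and $Z^{FC}_G(H)$ is finite;
\item the growth of $H$ is bounded by a polynomial of degree $d\leq p$;
\item $H$ lies in an almost-malnormal strict subgroup of $G$.
\end{itemize}
\end{cor}

Theorem \ref{tmaln}.1 is an argument of Popa \cite[Lemma 2.4]{Po} and Peterson \& Thom \cite[Theorem 5.6]{PT}. It takes a few lines, and is repeated here essentially as in \cite{Go}. The work lies in Theorem \ref{tmaln}.2. Its original proof goes through the $\ell^p$-cohomology of $G$, using the main theorem of \cite{Go-bv}. It also needs $p$-hyperbolicity (deduced from isoperimetry), $p$-harmonic minimisers on cosets, and a transfinite induction along q-normalisers.

The present proof uses none of these. Both hypotheses on $H$ imply that a cocycle of $G$ in $\ell^pG$ is, on $H$, a limit of coboundaries. A Sobolev inequality along $H$ shows that the approximating vectors converge uniformly on all of $G$, so the restriction to $H$ is a coboundary in $c_0G$. Since $c_0G$ has finite stabilisers, the argument of point 1 applies to it. The maximum principle then concludes. The only substantial result quoted is the polynomial growth theorem (Theorem \ref{tgrowth}). It serves to turn the failure of an upper bound on growth into a lower bound, a step which is also implicit in \cite{Go}.

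The ingredients have precedents. Averaging over finite conjugacy classes is used by Kappos \cite[\S6]{Kap} and, for FC-centralisers of subgroups, by Rosendal \cite{Ros}. Averaging over balls to obtain Sobolev inequalities is the method of Coulhon \& Saloff-Coste \cite{CSC}. The passage from such an inequality to $c_0$ is from Keller, Lenz, Schmidt \& Wojciechowski \cite{KLSW}, and was adapted to $\ell^p$ in \cite[\S5.2]{Go}. Bourdon, Martin \& Valette \cite{BMV} treat the case where $H$ contains a non-amenable normal subgroup of $G$. In \cite{Go-cuts}, Gournay propagates constancy of harmonic functions with gradient in $c_0$ to malnormal hulls. The simplification here comes from the change of coefficients from $\ell^pG$ to $c_0G$, carried out in Proposition \ref{pinf}.

\medskip
{\it Organisation of the paper.} \S\ref{smix} contains the definitions and the proof of Theorem \ref{tmaln}.1. \S\ref{sred} proves two standard facts on harmonic maps. Theorem \ref{tcen} is proved in \S\ref{scen}. Theorem \ref{tmaln}.2 and Corollary \ref{ctrico} are proved in \S\ref{slp}, which is independent of \S\ref{scen}. \S\ref{sques} raises a question.

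\section{Mixing, malnormal subgroups and untwisting}\label{smix}

\subsection{Definitions}\label{ssdef}

A unitary representation $\pi$ on $\Hi$ is \textbf{ergodic} if it fixes no non-zero vector, and \textbf{weakly mixing} if it has no non-zero finite-dimensional subrepresentation. (These are the usual equivalent forms of the definitions by means; see \cite[\S2.1]{Go}.) It has \textbf{finitarily coefficients in $\ell^q$} if, given $\xi_1,\ldots,\xi_n\in\Hi$ not all zero, there is an $\eta\in\Hi$ such that the functions $x\mapsto\pgen{\pi(x)\xi_i,\eta}$ all lie in $\ell^qG$ and are not all zero. A linear representation has \textbf{finite stabilisers} if each non-zero vector is fixed by only finitely many elements.

A subgroup $K<G$ is \textbf{almost-malnormal} if $K\cap gKg^{-1}$ is finite whenever $g\notin K$. The \textbf{FC-centraliser} $Z^{FC}_G(H)$ is the set of $z\in G$ for which $\{hzh^{-1}\mid h\in H\}$ is finite, and $Z^{FC}(G)=Z^{FC}_G(G)$.

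\subsection{Kernels of cocycles}

\begin{lem}[Popa, Peterson \& Thom]\label{lker}
If $\pi$ has finite stabilisers, the kernel of any cocycle is an almost-malnormal subgroup.
\end{lem}

\begin{proof}
The set $K=\ker b$ is a subgroup, being the stabiliser of $0$ for the affine action $g\cdot v=\pi(g)v+b(g)$. If $g\notin K$ and $k\in K\cap gKg^{-1}$, then
\[
\pi(k)b(g)=b(kg)=b(g\cdot g^{-1}kg)=b(g).
\]
So $K\cap gKg^{-1}$ fixes the non-zero vector $b(g)$, and is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmaln}.1]
Let $b$ be a cocycle which is not a coboundary. As $H^1(H,\pi_{|H})=0$, one can subtract a coboundary so that $b$ vanishes on $H$. Then $\ker b$ is a strict subgroup containing $H$, and it is almost-malnormal by Lemma \ref{lker}.
\end{proof}

\section{Reduced cohomology and harmonic maps}\label{sred}

A map $\Phi$ from $G$ to a Hilbert space is \textbf{harmonic} if $\sum_s\mu(s)\Phi(xs)=\Phi(x)$ for all $x\in G$. A harmonic cocycle is a harmonic map, because $b(xs)-b(x)=\pi(x)b(s)$.

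\begin{lem}[Guichardet \cite{Gu}]\label{lharm}
If $\pi$ is unitary and $\rH(G,\pi)\neq0$, there is a non-zero harmonic cocycle.
\end{lem}

\begin{proof}
The value of a cocycle at a given $g$ is a fixed continuous linear function of its values on $S$. So the cocycles form a Hilbert space for the product $\sum_s\mu(s)\pgen{b(s),b'(s)}$, whose topology is that of pointwise convergence. By hypothesis, some $b\neq0$ is orthogonal to all coboundaries. As $\pi(s)^{-1}b(s)=-b(s^{-1})$ and $\mu$ is symmetric, for every $\xi\in\Hi$,
\[
0=\sum_s\mu(s)\pgen{b(s),\pi(s)\xi-\xi}=-2\Big\langle\sum_s\mu(s)b(s),\xi\Big\rangle.\qedhere
\]
\end{proof}

\begin{lem}[Maximum principle]\label{lmax}
A harmonic map $\Phi$ whose norm attains its maximum is constant.
\end{lem}

\begin{proof}
If the maximum is attained at $x$, expanding the squares gives
\[
\sum_s\mu(s)\|\Phi(xs)-\Phi(x)\|^2=\sum_s\mu(s)\|\Phi(xs)\|^2-\|\Phi(x)\|^2\leq0.
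\]
So $\Phi(xs)=\Phi(x)$ for all $s\in S$, and the maximum is also attained at each $xs$. Since $S$ is symmetric and generates $G$, the map is constant.
\end{proof}

\section{Centres and vanishing}\label{scen}

\begin{proof}[Proof of Theorem \ref{tcen}]
Let $C$ be a finite conjugacy class. Define a harmonic map $\Phi:G\to\bigoplus_{z\in C}\Hi$ by $\Phi_z(x)=b(zx)-b(x)$. Since $zx=x\cdot x^{-1}zx$,
\[
\Phi_z(x)=\pi(x)\,b(x^{-1}zx).
\]
Conjugation by $x$ permutes $C$, so $\|\Phi(x)\|^2=\sum_{z\in C}\|b(z)\|^2$ does not depend on $x$. By Lemma \ref{lmax}, $\Phi_z(x)=\Phi_z(e)=b(z)$. Reading this with each of the two expressions for $\Phi_z(x)$ gives
\[
\pi(z)b(x)=b(x)\qquad\text{and}\qquad\pi(x)^{-1}b(z)=b(x^{-1}zx)\qquad(z\in C,\ x\in G).
\]

The first identity says that $Z^{FC}(G)$ acts trivially on $\img b$. Under the hypothesis of point 3, this forces every harmonic cocycle to be zero, and Lemma \ref{lharm} gives $\rH(G,\pi)=0$.

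The second identity says that the finite set $b(C)$ is $\pi(G)$-invariant. If $\pi$ is weakly mixing, its span must be $\{0\}$, which is point 1. If $z$ is central, then $C=\{z\}$ and $b(z)$ is a fixed vector, which gives point 2.
\end{proof}

\section{$\ell^p$-cohomology}\label{slp}

\subsection{Preliminaries}

Let $G$ act on functions $G\to\cc$ by $\rho(g)f(x)=f(xg)$. Cohomology with values in $\ell^p$ is taken for this action, which the change of variable $x\mapsto x^{-1}$ identifies with the left-regular one. Let $c_0G$ be the space of functions tending to $0$ at infinity. The representation $\rho$ on $c_0G$ has finite stabilisers: if $v(x)\neq0$, only finitely many $k$ satisfy $v(xk)=v(x)$.

Fix $1<p<\infty$. A function $f$ has \textbf{gradient in $\ell^p$} if $\rho(s)f-f\in\ell^pG$ for all $s\in S$. Writing $g$ as a word in $S$, one then has $\rho(g)f-f\in\ell^pG$ for all $g\in G$.

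Let $H<G$ be generated by a finite symmetric set $T$, and let $B_n\subset H$ be the ball of radius $n$ for the word length $|\cdot|_T$. Put
\[
\|\nabla_Hf\|_p=\max_{t\in T}\|\rho(t)f-f\|_p ,
\]
where the norms on the right are taken over the whole of $G$. The following conditions on $H$ and $p$ will be used:
\begin{itemize}
\item[(a)] $\rH(H,\ell^pH)=0$ or $Z^{FC}_G(H)$ is infinite;
\item[(b)] there are $c>0$ and $d>p$ with $|B_n|\geq cn^d$ for all $n\geq1$;
\item[(c)] no almost-malnormal strict subgroup of $G$ contains $H$.
\end{itemize}

For a finite non-empty $F\subset G$, let $A_F=|F|^{-1}\sum_{z\in F}\rho(z)$. This operator is a contraction of $\ell^pG$ and of $\ell^\infty G$. For each $v\in\ell^pG$,
\begin{equation}\label{eav}
\|A_Fv\|_\infty\leq|F|^{-1/p}\|v\|_p\qquad\text{and}\qquad\|A_Fv\|_p\to0\ \text{ as }|F|\to\infty.
\end{equation}
The first statement is H\"older's inequality. By density, it suffices to check the second on a Dirac mass, for which the norm is $|F|^{1/p-1}$.

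\subsection{Values at infinity}

\begin{lem}\label{lapprox}
Assume \textup{(a)} and let $f$ have gradient in $\ell^p$. Then there are $u_n\in\ell^pG$ with $\|\nabla_H(f-u_n)\|_p\to0$.
\end{lem}

\begin{proof}
Suppose first that $\rH(H,\ell^pH)=0$. Given $\eps>0$, choose a finite union $X$ of cosets $xH$ outside which each $\rho(t)f-f$, $t\in T$, has $\ell^p$-norm less than $\eps$. On each coset $xH\subset X$, the map $h\mapsto\rho(h)f-f$ is a cocycle of $H$ in $\ell^p(xH)\simeq\ell^pH$, hence a limit of coboundaries. Approximating on these finitely many cosets gives a $u\in\ell^pG$, zero outside $X$, with $\|\nabla_H(f-u)\|_p<2\eps$.

Suppose now that $Z^{FC}_G(H)$ is infinite. It then contains finite sets $F_n$, invariant under conjugation by $H$, with $|F_n|\to\infty$. Let $u_n=f-A_{F_n}f$, which lies in $\ell^pG$. Since $A_{F_n}$ commutes with $\rho(H)$, \eqref{eav} gives
\[
\|\nabla_H(f-u_n)\|_p=\max_{t\in T}\|A_{F_n}(\rho(t)f-f)\|_p\to0.\qedhere
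\]
\end{proof}

\begin{lem}\label{lsob}
Assume \textup{(b)}. There is a constant $M$ such that $\|u\|_\infty\leq M\|\nabla_Hu\|_p$ for all $u\in\ell^pG$.
\end{lem}

\begin{proof}
Let $A_k$ stand for $A_F$ with $F=B_{2^k}$, and let $P_k=A_0A_1\cdots A_k$. For $h\in H$, the triangle inequality gives $\|\rho(h)u-u\|_p\leq|h|_T\|\nabla_Hu\|_p$. Averaging over the ball,
\[
\|u-A_ku\|_p\leq2^k\|\nabla_Hu\|_p.
\]
On the other hand, by \eqref{eav} and (b), every $v\in\ell^pG$ satisfies
\[
\|P_kv\|_\infty\leq\|A_kv\|_\infty\leq c^{-1/p}\,2^{-kd/p}\|v\|_p.
\]
In particular $P_ku\to0$ uniformly, so that $u$ is the sum of the telescoping series
\[
u=(u-A_0u)+\sum_{k\geq0}P_k(u-A_{k+1}u).
\]
The two estimates, together with $\|\cdot\|_\infty\leq\|\cdot\|_p$ for the first term, give the claim with $M=1+2c^{-1/p}\sum_{k\geq0}2^{k(1-d/p)}$. This is finite because $d>p$.
\end{proof}

\begin{prop}\label{pinf}
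Assume \textup{(a)}, \textup{(b)} and \textup{(c)}. Then every $f:G\to\cc$ with gradient in $\ell^p$ is the sum of a constant and an element of $c_0G$.
\end{prop}

\begin{proof}
Take $u_n$ as in Lemma \ref{lapprox}. Lemma \ref{lsob}, applied to $u_n-u_m$, shows that $u_n$ converges uniformly to some $u\in c_0G$. Since $\|\nabla_H(f-u_n)\|_p\to0$, the limit $f-u$ is $\rho(H)$-invariant. Thus
\[
g\mapsto\rho(g)(f-u)-(f-u)
\]
is a cocycle of $G$ with values in $c_0G$ which vanishes on $H$. Its kernel is almost-malnormal by Lemma \ref{lker}, hence equal to $G$ by (c). This means that $f-u$ is constant.
\end{proof}

\subsection{Proof of the trichotomies}

It remains to compare (b) with the growth conditions of the introduction. This is done by Gromov's theorem \cite{Gro}, in the form given by van den Dries \& Wilkie \cite{DW}, together with the growth formula of Bass \cite{Bass} and Guivarc'h \cite{Guiv}.

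\begin{teo}\label{tgrowth}
Let $H$ be finitely generated. Either $|B_n|/n^d\to\infty$ for every $d$, or $H$ is virtually nilpotent and there are an integer $d\geq0$ and constants $c,c'>0$ with $cn^d\leq|B_n|\leq c'n^d$ for all $n\geq1$.
\end{teo}

In the second case, if $H$ is infinite then so is $Z^{FC}(H)$. Indeed, it contains the centre of a torsion-free nilpotent subgroup of finite index.

\begin{proof}[Proof of Theorem \ref{tmaln}.2]
Suppose the first two conclusions fail; in particular (c) holds. Increasing $q$ if necessary, assume $1<q<p$. In the first case of Theorem \ref{tgrowth}, (a) and (b) hold for the exponent $p$. In the second case $d\geq p>q$ and $Z^{FC}_G(H)\supset Z^{FC}(H)$ is infinite, so (a) and (b) hold for the exponent $q$. As $\ell^q\subset\ell^p$, Proposition \ref{pinf} applies in both cases to every function with gradient in $\ell^q$.

If $\rH(G,\pi)\neq0$, Lemma \ref{lharm} provides a harmonic cocycle $b\neq0$. The vectors $b(s)$, $s\in S$, are not all zero; let $\eta$ be associated to them by the hypothesis on the coefficients. As in \cite{GJ,Go}, consider the harmonic function $f(x)=\pgen{b(x),\eta}$. Since
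\[
f(xs)-f(x)=\pgen{\pi(x)b(s),\eta},
\]
it is non-constant and has gradient in $\ell^q$. By Proposition \ref{pinf}, subtracting a constant from $f$ yields a non-constant harmonic function in $c_0G$. The modulus of such a function attains its maximum, contradicting Lemma \ref{lmax}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ctrico}]
If the three conclusions fail, then (a) and (c) hold, and (b) holds by Theorem \ref{tgrowth}. Let $b$ be a cocycle of $G$ in $\ell^pG$ and put $f(x)=b(x)(e)$. The cocycle relation gives $b(g)=\rho(g)f-f$. By Proposition \ref{pinf}, one may subtract a constant so that $f\in c_0G$.

Now truncate, as in \cite[\S5.2]{Go}. Let $f_\eps$ be $f$ followed by the nearest-point projection of $\cc$ onto the disc $\{|w|\leq\eps\}$. Then $f-f_\eps$ has finite support, and $|\rho(g)f_\eps-f_\eps|\leq\min(2\eps,|b(g)|)$ pointwise. By dominated convergence, the coboundaries of $f-f_\eps$ tend to $b$ as $\eps\to0$. So $\rH(G,\ell^pG)=0$, a contradiction.
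\end{proof}

\begin{rmk}\label{rsmall}
If $q\leq1$, then $\rH(G,\pi)=0$ holds in Theorem \ref{tmaln}.2 with no hypothesis on $H$; this covers exponents $p\leq1$. It suffices to see that a real harmonic function $f$ with gradient in $\ell^1$ is constant. Let $X=\{f>r\}$ for a real number $r$. The sum
\[
\sum_{x\in X}\sum_{s\in S}\mu(s)\big(f(x)-f(xs)\big)
\]
converges absolutely and equals $0$. The terms with $xs\in X$ cancel under $(x,s)\leftrightarrow(xs,s^{-1})$, and all other terms are strictly positive. Hence $XS\subset X$, so $X$ is empty or equal to $G$, for every $r$. \hfill$\Diamond$
\end{rmk}

\section{A question}\label{sques}

The lower bound (b) enters the argument only through Lemma \ref{lsob}, and that lemma is false for $H=\zz$. The proof therefore leaves the following undecided.

\begin{ques}
In Theorem \ref{tmaln}.2, can the alternative on the growth of $H$ be replaced by ``$H$ is finite''?
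\end{ques}

\end{document}
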